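\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\roi}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\To}{\longrightarrow}
\newcommand{\CH}{C\!H}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Grothendieck existence for $K_0$ and the algebrisation of formal cycles in characteristic $p$}
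\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be projective over an $I$-adically complete Noetherian ring containing a field, and suppose that its fibres away from $V(I)$ have dimension at most one. We prove that $K_0(X)$ is the inverse limit of the Grothendieck groups of the thickenings of the special fibre, which may have any dimension and any singularities. The bound on the other fibres is sharp. For regular schemes in characteristic $p$ it follows that rational Chow groups satisfy proper base change in codimension at least two.

We also show that, in relative dimension three, Morrow's criterion for a cycle to deform infinitesimally does not make it deform algebraically, even rationally and modulo numerical equivalence. The example is a regular projective scheme over $\overline{\bb F}_p[[t_1,t_2]]$ with smooth special fibre.
\end{abstract}

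\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\subsection{$K$-theory}
Let $A$ be a Noetherian ring of finite Krull dimension which contains a field and is complete with respect to an ideal $I$. Let $X$ be a projective $A$-scheme, and put
\[Y_s:=X\times_AA/I^s,\qquad Y:=Y_1.\]
The problem of deforming a cycle from $Y$ to $X$ has two halves: one must deform it to all the $Y_s$, and then algebrise the resulting formal cycle. For regular schemes in characteristic $p$, the first half was solved by Morrow \cite{Mo1}. This article concerns the second.

Formal vector bundles algebrise, by Grothendieck's existence theorem. However, a compatible system of $K_0$-classes need not come from a compatible system of bundles, and Bloch, Esnault and Kerz showed that $K_0(X)\to\varprojlim_sK_0(Y_s)$ is not surjective in general \cite[App.~B]{BEK}. Let $\delta(X)$ be the largest dimension of a fibre of $X$ over $\Spec A\setminus V(I)$. This number gives no bound on the dimension of $Y$.

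\begin{theorem}[See \S\ref{ss_proof}]\label{thm_main}
Suppose that $\delta(X)\le1$. Then:
\begin{enumerate}
\item The map $K_0(X)\to\varprojlim_sK_0(Y_s)$ is an isomorphism.
\item For each $s$ there exists $t\ge s$ such that any class in $K_0(Y_s)$ which lifts to $Y_t$ lifts to $X$.
\item For $s\gg0$, restriction and determinant give an injection $K_0(X)\to K_0(Y_s)\oplus\Pic(X)$.
\end{enumerate}
\end{theorem}

No flatness or regularity is assumed. Parts (i) and (iii) can fail when $\delta(X)=2$; see Example \ref{ex_sharp}. The key step is the following rigidity theorem for curves, in which $SK_0$ is the group of classes of rank zero and trivial determinant.

\begin{theorem}[See Props.~\ref{prop_K-1} \& \ref{prop_K0}]\label{thm_curves}
If $X$ is finite over $\bb P^1_A$, then $K_{-1}(X,Y)=0$ and $SK_0(X)\to SK_0(Y)$ is an isomorphism.
\end{theorem}

\subsection{Deformations of Chow groups}
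Now let $A$ be an $\bb F_p$-algebra. As in \cite{Mo1} we write $\CH^n(T):=H^n_{\rm Zar}(T,\mc K_n)$, which is the usual Chow group when $T$ is regular. Suppose that $A$ is F-finite and that $X$ and $Y$ are regular. Morrow's criterion states that $z\in\CH^n(Y)$ lifts to $\varprojlim_s\CH^n(Y_s)$ if and only if its \'etale-motivic class lifts to $H^{2n}_{\text{\'et}}(X,\bb Z_p(n))$; when $n=1$, it then lifts to $X$ itself \cite[Corols.~0.6 \& 3.7]{Mo1}. He points to two cases of interest: desingularisations of $\Spec A$, and smooth families over a regular base.

The next result gives algebraic lifts, in every codimension, for desingularisations which are isomorphisms away from $V(I)$, and for all families of curves over them. No condition on the cycle class is needed.

\begin{corollary}[See Corol.~\ref{cor_p}]\label{cor_intro}
Let $A$ be an $\bb F_p$-algebra, and suppose that $X$ and $Y_{\rm red}$ are regular and that $\delta(X)\le1$. Then there exists $N$ such that the cokernel of $\CH^n(X)\to\CH^n(Y_{\rm red})$ is killed by $(n-1)!\,p^N$ for all $n\ge1$. For $n\ge2$ the map
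\[\CH^n(X)_{\bb Q}\To\CH^n(Y_{\rm red})_{\bb Q}\]
is an isomorphism.
\end{corollary}

For general $X$ one might hope for a weaker statement, modelled on the variational Tate conjecture \cite{Mo2}: that a cycle satisfying Morrow's criterion has a non-zero multiple which lifts to $X$ modulo homological equivalence. This is false.

\begin{theorem}[See \S\ref{ss_end}]\label{thm_counter}
Let $p$ and $\ell$ be distinct primes.
\begin{enumerate}
\item There exist a regular projective scheme $X$ over $A=\overline{\bb F}_p[[t_1,t_2]]$, with $\delta(X)=3$, whose closed fibre $Y$ is a smooth fourfold, and a cycle $z\in\CH^2(Y)$ which lifts to $\varprojlim_s\CH^2(Y_s)$, such that
\[z\cdot z\neq0,\qquad z\cdot w|_Y=0\quad\text{for all }w\in\CH^2(X).\]
\item There exist an F-finite field $F$ of characteristic $p$, a smooth quintic threefold $X$ over $F[[t]]$ with closed fibre $Y$, and a cycle $z\in\CH^2(Y)$ which lifts to $\varprojlim_s\CH^2(Y_s)$, such that no non-zero multiple of $z$ has the same class in $\varprojlim_rH^4_{\text{\rm\'et}}(Y,\bb Z/\ell^r(2))$ as the restriction of a cycle on $X$.
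\end{enumerate}
\end{theorem}

By Morrow's criterion, the class of $z$ lifts to $H^4_{\text{\'et}}(X,\bb Z_p(2))$ in both cases. Products with projective spaces give examples in all codimensions $n$ and relative dimensions $\delta$ with $2\le n<\delta$.

\subsection{Earlier work, and what remains open}
The affine analogue of Theorem \ref{thm_curves} is known. It is closely related to Drinfeld's vanishing of $K_{-1}$ for Henselian local rings \cite{Dr}, and to the comparison of algebraic and continuous $K_0$ for affinoid algebras by Kerz, Saito and Tamme \cite[\S1.3]{KST2}. The case $\delta(X)=0$ of Theorem \ref{thm_main} follows formally from the affine case and pro cdh descent \cite{KST1}, and we claim no originality for it.

The new case is $\delta(X)=1$. We treat it by patching over two completed charts, in the spirit of Harbater and Hartmann \cite{HH}. The $K$-theory of such a patching problem is governed by a non-commutative ring of Land and Tamme \cite{LT}. Our observation is that Grothendieck's existence theorem controls the Jacobson radical of this ring.

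The cycle in Theorem \ref{thm_counter} is a cone of lines on a quintic, of the kind studied by Albano and Katz \cite{AK}. The role of absolute differential forms in the obstruction theory is familiar in characteristic zero from Green and Griffiths \cite{GG}, and Lemma \ref{lem_griffiths} adapts an argument of Griffiths \cite{Gr}. The example of \cite{BEK} concerns formal classes which are not algebraic, whereas here no algebraic lift exists at all. The counterexample of Lazda and P\'al \cite{LP} concerns divisors with $\bb Q_p$-coefficients, whereas our cycles have integer coefficients.

We do not settle the variational Tate conjecture itself. The family in Theorem \ref{thm_counter}(i) is not flat, and in (ii) the field $F$ is imperfect and $z$ is homologically trivial over $\overline F$. We also do not know whether a cycle of codimension $n\ge\delta(X)\ge2$ always has a non-zero multiple which lifts.

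\subsection{Guide}
Section \ref{s_prelim} lists the results on $K$-theory which we quote. Section \ref{s_curves} proves Theorem \ref{thm_curves}, and Section \ref{s_existence} deduces Theorem \ref{thm_main} and its applications. Section \ref{s_counter} contains the counterexamples and depends only on Section \ref{s_prelim}.

\section{Preliminary notation and results}\label{s_prelim}

\subsection{$K$-theory}
We use non-connective $K$-theory \cite{TT}, and write $K(X,Y)$ for the fibre of $K(X)\to K(Y)$. Schemes are Noetherian, separated and of finite Krull dimension. We need four known results.

\begin{itemize}
\item[(K1)] \emph{Pro cdh descent} \cite[Thm.~A]{KST1}. Let $X\to X'$ be proper and an isomorphism outside a closed subscheme $Y'\subseteq X'$, and let $Y_s$ be the preimage of the thickening $Y'_s$. Then $\{K_n(X',Y'_s)\}_s\to\{K_n(X,Y_s)\}_s$ is an isomorphism of pro abelian groups for all $n$.

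\item[(K2)] \emph{Excision} \cite[Chaps.~II--III]{We}. Let $J$ be an ideal of an associative ring $R$. Then $K_0(R,J)$ equals $K_0(J):=\Ker(K_0(\bb Z\oplus J)\to\bb Z)$. It vanishes if $J$ lies in the Jacobson radical of $R$.

\item[(K3)] \emph{Nilpotent thickenings} (\cite[Thm.~A]{GH} and Zariski descent). If $Z\subseteq Z'$ is a nilpotent thickening of $\bb F_p$-schemes, then each $K_n(Z',Z)$ is killed by a power of $p$.

\item[(K4)] \emph{Grothendieck existence} \cite[\S8.5]{Lu}. If $X$ is proper over an $I$-adically complete Noetherian ring, then $\Perf(X)\simeq\varprojlim_s\Perf(Y_s)$, and likewise for vector bundles.
\end{itemize}

We also need the following theorem. Part (iii) is the construction given in its proof.

\begin{theorem}[Land--Tamme {\cite[Thm.~1.3]{LT}}]\label{thm_LT}
Let $\Lambda=\Lambda_1\times_{\Lambda_{12}}\Lambda_2$ be a pullback square of $\bb E_1$-rings. Let $\mc L$ be the stable $\infty$-category of triples $(M_1,M_2,f)$, where $M_i\in\Perf(\Lambda_i)$ and $f:M_1\otimes_{\Lambda_1}\Lambda_{12}\to M_2\otimes_{\Lambda_2}\Lambda_{12}$ is any morphism. Then the square factors through a map of $\bb E_1$-rings $C\to\Lambda_{12}$ such that:
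\begin{enumerate}
\item $K(\Lambda)\simeq K(\Lambda_1)\times_{K(C)}K(\Lambda_2)$;
\item the underlying spectrum of $C$ is $\Lambda_1\otimes_\Lambda\Lambda_2$;
\item $\Perf(C)$ is the idempotent completion of $\mc L/\Perf(\Lambda)$, and the composition $\mc L\to\Perf(C)\to\Perf(\Lambda_{12})$ sends a triple to the cone of $f$.
\end{enumerate}
\end{theorem}

\subsection{Chow groups}\label{ss_chow}
For $\bb F_p$-schemes $T$ with an ample line bundle there are natural Chern classes $c_n:K_0(T)\to\CH^n(T)$, which satisfy the Whitney formula \cite{Gi}.

Suppose that $T$ is regular. If $Z\subseteq T$ is integral of codimension $n\ge1$, then $c_i(\roi_Z)=0$ for $0<i<n$, and $c_n(\roi_Z)=(-1)^{n-1}(n-1)!\,[Z]$. The Chern character is a natural isomorphism $K_0(T)_{\bb Q}\cong\bigoplus_n\CH^n(T)_{\bb Q}$ \cite{Gi,So}. For $\ell\ne p$ there are cycle classes $\CH^n(T)\to H^{2n}_{\text{\'et}}(T,\bb Z/\ell^r(n))$, compatible with pullback between regular schemes.

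\section{Curves over a complete ring}\label{s_curves}

\subsection{The affine case}
We begin with a proof of the known affine statement.

\begin{lemma}\label{lem_affine}
If $R$ is a $J$-adically complete ring, then $K_{-1}(R,J)=0$.
\end{lemma}
\begin{proof}
Let $\Gamma J$ be the non-unital ring of $\bb N\times\bb N$ matrices over $J$ having finitely many non-zero entries in each row and column. Let $MJ$ be the ideal of finite matrices, and put $\Sigma J=\Gamma J/MJ$. The usual delooping of $K$-theory and (K2) give $K_0(\Gamma J)=0$ and $K_{-1}(R,J)=K_0(\Sigma J)$. So it suffices to lift any idempotent $e\in M_n(\bb Z\oplus\Sigma J)$ to an idempotent over $\bb Z\oplus\Gamma J$.

Let $\pi$ be any lift of $e$, and put $\nu=\pi^2-\pi\in M_n(MJ)$. Let $\psi\in T\bb Z[[T]]$ be the solution of $(1+4T)(\psi^2-\psi)+T=0$. All powers of $\nu$ are supported in a single finite block. Hence $x=\psi(\nu)$ converges to an element of $M_n(MJ)$, which commutes with $\pi$. Since $(1-2\pi)^2=1+4\nu$, the lift $\pi'=\pi+(1-2\pi)x$ satisfies
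\[\pi'^2-\pi'=\nu+(1+4\nu)(x^2-x)=0.\qedhere\]
\end{proof}

\subsection{Relative $K_{-1}$}
For the rest of this section, $X$ is finite over $\bb P^1_A$ and $\roi(1)$ is pulled back from $\bb P^1_A$. Replacing $I$ by $I^s$ shows that the results below apply to each $Y_s$ in place of $Y$.

\begin{proposition}\label{prop_K-1}
$K_{-1}(X,Y)=0$.
\end{proposition}
\begin{proof}
Let $\Spec R_1$ and $\Spec R_2$ be the preimages in $X$ of the two standard charts, let $\Spec R_{12}$ be their intersection, and denote $I$-adic completions by hats. By (K4) and Zariski descent on the schemes $Y_s$,
\begin{equation}\label{eq_patch}
\Perf(X)\simeq\Perf(\widehat R_1)\times_{\Perf(\widehat R_{12})}\Perf(\widehat R_2).
\end{equation}
The bundle $\mc G=\roi\oplus\roi(1)$ generates $\Perf(X)$, because $X\to\bb P^1_A$ is affine. Let $\Lambda$ be its derived endomorphism ring, and let $\Lambda_*\cong M_2(\widehat R_*)$ be the endomorphism ring of its pullback to $\widehat R_*$, for $*=1,2,12$. Then $\Perf(\Lambda)=\Perf(X)$, and $\Lambda=\Lambda_1\times_{\Lambda_{12}}\Lambda_2$ by (\ref{eq_patch}). Let $C\to\Lambda_{12}$ be given by Theorem \ref{thm_LT}.

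\emph{The ring $C$ is discrete.} For quasi-coherent complexes $\mc M,\mc N$ on $X$, the natural map
\[R\Gamma(X,\mc G^\vee\otimes\mc M)\otimes_\Lambda R\Gamma(X,\mc G\otimes\mc N)\To R\Gamma(X,\mc M\otimes^{\bb L}\mc N)\]
is an equivalence. Indeed, this holds for $\mc M=\mc G$, and both sides preserve colimits in $\mc M$. Take $\mc M$ and $\mc N$ to be the direct images of the structure sheaves of $\Spec\widehat R_1$ and $\Spec\widehat R_2$, each tensored by a vector bundle. These schemes are flat and affine over $X$. Thus $\Lambda_1\otimes_\Lambda\Lambda_2$ is the cohomology of $\mc G\otimes\mc G^\vee$ on the affine scheme $\Spec\widehat R_1\times_X\Spec\widehat R_2$, and so lies in degree zero.

\emph{The map $C\to\Lambda_{12}$ detects units.} Suppose that $x\in C$ becomes a unit in $\Lambda_{12}$, and let $P\in\Perf(C)$ be the cone of multiplication by $x$. By Theorem \ref{thm_LT}(iii), $P\oplus P[1]$ is the image of a triple $(M_1,M_2,f)$. The cone of $f$ is $(P\oplus P[1])\otimes_C\Lambda_{12}=0$. So $f$ is an equivalence, and (\ref{eq_patch}) shows that the triple comes from $\Perf(X)$. Hence $P=0$, and $x$ is a unit.

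Now let $\mathfrak c$ be the kernel of $C\to\Lambda_{12}/I\Lambda_{12}$. This map is surjective, since the images of $\Lambda_1$ and $\Lambda_2$ generate its target as a ring. Every element of $1+\mathfrak c$ becomes a unit in the $I$-adically complete ring $\Lambda_{12}$, hence is a unit of $C$. So $\mathfrak c$ lies in the Jacobson radical, and $K_0(C,\mathfrak c)=0$ by (K2).

The square $(\Lambda,\Lambda_1,\Lambda_2,C)$ maps to the square of derived endomorphism rings of $\mc G$ on $Y$, on its two charts, and on their intersection. Both squares become cartesian in $K$-theory, the first by Theorem \ref{thm_LT}(i) and the second by Zariski descent. Taking fibres and using Morita invariance gives an exact sequence
\[K_0(C,\mathfrak c)\To K_{-1}(X,Y)\To K_{-1}(\widehat R_1,I\widehat R_1)\oplus K_{-1}(\widehat R_2,I\widehat R_2).\]
The last term vanishes by Lemma \ref{lem_affine}.
\end{proof}

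\subsection{Relative $K_0$}
\begin{proposition}\label{prop_K0}
The kernel of $K_0(X)\to K_0(Y)$ consists exactly of the classes $[L]-1$, where $L$ is a line bundle which is trivial on $Y$. Moreover $SK_0(X)\cong SK_0(Y)$.
\end{proposition}
\begin{proof}
Coherent sheaves on $X$ have no $H^2$. Hence vector bundles on $Y$ lift to $X$, by obstruction theory and (K4). For the same reason, if $E,H$ are bundles on $X$, then every extension of $E|_Y$ by $H|_Y$ lifts to an extension of $E$ by $H$.

Let $\mc A_\bullet\to\mc B_\bullet$ be the map between the simplicial groupoids $iS_\bullet$ of vector bundles on $X$ and on $Y$. By the previous paragraph it is essentially surjective in each degree. Its realisation is an infinite loop map of connected spaces which is surjective on $\pi_1$. The relative Hurewicz theorem therefore gives
\[K_0(X,Y)=\pi_2(|\mc B|,|\mc A|)=H_2(|\mc B|,|\mc A|).\]
In the spectral sequence $H_q(\mc B_n,\mc A_n)\Rightarrow H_{n+q}(|\mc B|,|\mc A|)$, the terms with $q=0$ or $n=0$ vanish. So $K_0(X,Y)$ is the cokernel of $H_1(\mc B_2,\mc A_2)\to H_1(\mc B_1,\mc A_1)$.

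Thus $K_0(X,Y)$ is generated by triples $[E,F,\alpha]$, where $E,F$ are bundles on $X$ and $\alpha:E|_Y\cong F|_Y$. Such a triple maps to $[E]-[F]$ in $K_0(X)$. We have $[F,F,\mathrm{id}]=0$ and $[F,E,\alpha^{-1}]=-[E,F,\alpha]$. Triples are additive in pairs of short exact sequences which are identified on $Y$. In particular every element is represented by a single triple.

Given $[E,F,\alpha]$, choose an exact sequence $0\to H\to\roi(c)^N\to F\to0$. Its restriction to $Y$ is an extension of $E|_Y$ by $H|_Y$, which we lift to $0\to H\to E'\to E\to0$. By additivity, $[E,F,\alpha]=[E',\roi(c)^N,\alpha']$.

On $\bb P^1$ there is an exact sequence $0\to\roi(-1)^{N-1}\to\roi^N\to\roi(N-1)\to0$. Pulling it back along $(x:y)\mapsto(x^b:y^b)$, and then to $X$, and twisting gives
\[0\To\roi(c-b)^{N-1}\To\roi(c)^N\To\roi(e)\To0,\qquad e=c+(N-1)b.\]
Through $\alpha'$ we obtain a subbundle $\roi(c-b)^{N-1}|_Y\to E'|_Y$. For $b\gg0$ this map lifts to $X$, by Serre vanishing. The lift is again a subbundle, because $Y$ contains every closed point of $X$. Its cokernel is $L(e)$, where $L=(\det E')(-Nc)$ is trivial on $Y$. Therefore
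\begin{equation}\label{eq_det}
[E']-[\roi(c)^N]=([L]-1)\,[\roi(c+(N-1)b)]\qquad\text{for all }b\gg0.
\end{equation}
Apply (\ref{eq_det}) with $N=2$ and $E'=L(c)\oplus\roi(c)$, for arbitrary $c$. It shows that $([L]-1)[\roi(c)]$ is independent of $c$. So the right side of (\ref{eq_det}) is $[L]-1$, which proves the first assertion and the injectivity on $SK_0$.

Finally, lift a class in $SK_0(Y)$ to $\xi\in K_0(X)$. Then $\xi-([\det\xi]-1)$ is a lift in $SK_0(X)$.
\end{proof}

\section{The existence theorem}\label{s_existence}

\subsection{Reduction to the projective line}
\begin{lemma}\label{lem_pencil}
Suppose that $\delta(X)\le1$. Then there is a projective morphism $\pi:\widetilde X\to X$ such that:
\begin{enumerate}
\item there is an $A$-morphism $\widetilde X\to\bb P^1_A$ which is finite over the complement of $V(I)$;
\item the maps $\pi^*:K_0(X)\to K_0(\widetilde X)$ and $\pi^*:K_0(Y_s)\to K_0(\widetilde Y_s)$ have left inverses which commute with all restriction maps.
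\end{enumerate}
\end{lemma}
\begin{proof}
Let $k\subseteq A$ be a prime field, and embed $X$ in $\bb P^r_A$. The one-dimensional irreducible components of the geometric fibres of $X$ have degree at most some $d$. Integral curves of degree $\le d$ in $\bb P^r$ form a bounded family, parametrised by a $k$-scheme $H$ of finite type. Fix $e>\dim H$, and let $W$ be the affine space over $k$ of pairs $(f,g)$ of forms of degree $e$.

On an integral curve, forms of degree $e$ span a space of dimension at least $e+1$. So the pairs which become linearly dependent on a given curve have codimension at least $e$ in $W$. Consequently a general pair is linearly independent on every curve of the family.

The associated points of $X$ and of all the $Y_s$ form a finite set \cite{Br}. Take the closures of their images in $\bb P^r_k$. A general $f$ vanishes on no geometric component of these closures. Let $W^\circ\subseteq W$ be a dense open subscheme on which both conditions hold.

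Let $k'/k$ be a finite extension and $(f,g)\in W^\circ(k')$. Put
\[\widetilde X=\{uf=vg\}\subseteq(X\otimes_kk')\times\bb P^1,\]
where $(u:v)$ are coordinates on $\bb P^1$. By the first condition, $\widetilde X\to\bb P^1_A$ has finite fibres away from $V(I)$. It is proper, so (i) holds.

By the second condition, $uf-vg$ is a non-zero-divisor over $X$ and over each $Y_s$. So $\pi$ is a perfect morphism and is Tor-independent of $Y_s\to X$. Hence $\pi_*$ is defined on $K_0$ and commutes with restriction. The Koszul resolution gives $R\pi_*\roi=\roi_X\otimes_kk'$, so $\pi_*\pi^*=[k':k]$.

If $k=\bb Q$, take $k'=k$. If $k$ is finite, then $W^\circ$ has points over two extensions of coprime degrees. Take the disjoint union of the two resulting schemes, and a suitable integral combination of the two pushforwards.
\end{proof}

\subsection{Proof of Theorem \ref{thm_main}}\label{ss_proof}
By Lemma \ref{lem_pencil}(ii), each of the three assertions for $\widetilde X$ implies the same assertion for $X$. So we may suppose that there is a morphism $X\to\bb P^1_A$ which is finite away from $V(I)$. Let
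\[X\xrightarrow{\ g\ }X'\To\bb P^1_A\]
be its Stein factorisation, and put $Y'_s=X'\times_AA/I^s$. Then $X'$ is finite over $\bb P^1_A$, and $g$ is an isomorphism outside $Y'_1$.

By (K1) and Proposition \ref{prop_K-1}, the pro abelian group $\{K_{-1}(X,Y_s)\}_s$ is zero. Given $s$, choose $t$ such that $K_{-1}(X,Y_t)\to K_{-1}(X,Y_s)$ vanishes. The exact sequences
\[K_0(X)\To K_0(Y_s)\To K_{-1}(X,Y_s)\]
now prove (ii).

Put $N_s=\Ker(K_0(X)\to K_0(Y_s))$ and $P_s=\Ker(\Pic X'\to\Pic Y'_s)$. Let $N'_s\subseteq N_s$ be the image of $K_0(X',Y'_s)$. By (K1), the chains of subgroups $N'_s$ and $N_s$ are cofinal in one another. By Proposition \ref{prop_K0},
\[N'_s=\{[g^*L]-1:L\in P_s\}.\]
The determinant is injective on this group, which proves (iii).

Since $g_*\roi_X=\roi_{X'}$, the map $g^*$ is injective on Picard groups. So the determinant identifies the chain $(N'_s)$ with the chain $(P_s)$. By (K4) we have $\Pic X'=\varprojlim_s\Pic Y'_s$, so $P_1$ is separated and complete for the filtration $(P_s)$. It follows that
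\[K_0(X)=\varprojlim_sK_0(X)/N'_s=\varprojlim_sK_0(X)/N_s.\]
By (ii), the last group is $\varprojlim_sK_0(Y_s)$. This proves (i).\qed

\begin{example}\label{ex_sharp}
Let $A=\bb F_p[[t]]$ and $I=(t)$. Let $N$ be a split nodal cubic over $\bb F_p$, and put $X=N\times N\times\Spec A$, so that $\delta(X)=2$. Let $\eta$ generate $K_{-1}(N)\cong\bb Z$. Exterior product with $\eta\times\eta$ gives a map $K_2(A)\to K_0(X)$. It is injective, because excision shows that product with $\eta$ is split injective on homotopy $K$-theory. Its image vanishes on every $Y_s$, since $K_2(\bb F_p[t]/t^s)=0$. But $K_2(A)$ is uncountable. So parts (i) and (iii) of Theorem \ref{thm_main} fail for $X$.
\end{example}

\subsection{Applications in characteristic $p$}
\begin{corollary}\label{cor_p}
Let $A$ be an $\bb F_p$-algebra, suppose that $\delta(X)\le1$, and put $Z=Y_{\rm red}$. Then some power $p^N$ kills both the cokernel of $K_0(X)\to K_0(Z)$ and the kernel of $K_0(X)\to K_0(Z)\oplus\Pic(X)$. If $X$ and $Z$ are regular, then the conclusions of Corollary \ref{cor_intro} hold.
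\end{corollary}
\begin{proof}
Choose $s$ as in Theorem \ref{thm_main}(iii), and then $t$ as in (ii). By (K3), a power of $p$ kills the cokernel of $K_0(Y_t)\to K_0(Z)$ and the kernel of $K_0(Y_s)\to K_0(Z)$. This proves the first assertion.

Suppose that $X$ and $Z$ are regular, and let $V\subseteq Z$ be integral of codimension $n\ge1$. Lift $p^N[\roi_V]$ to $\xi\in K_0(X)$. By \S\ref{ss_chow}, $c_n(\xi)$ restricts to $\pm(n-1)!\,p^N[V]$. For rational injectivity, use the Chern character: it identifies the determinant with the projection to $\CH^1(X)_{\bb Q}$.
\end{proof}

\begin{example}\label{ex_res}
Let $A$ be a complete local $\bb F_p$-algebra. Let $B\to\Spec A$ be a projective desingularisation which is an isomorphism off the closed point, and whose reduced exceptional fibre $E$ is regular. Let $\mc C$ be a smooth projective curve over $A$, with closed fibre $C$. Then
\[\CH^n(B\times_A\mc C)_{\bb Q}\cong\CH^n(E\times C)_{\bb Q}\qquad(n\ge2).\]
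So the left side depends neither on how $E$ is embedded in $B$ nor on how $C$ is deformed. The scheme of Theorem \ref{thm_counter}(i) has the same shape, with a threefold in place of $\mc C$.
\end{example}

\section{Formal cycles which do not algebrise}\label{s_counter}
In this section $k=\overline{\bb F}_p$, and \'etale cohomology with $\bb Z_\ell$-coefficients means the inverse limit of the groups with finite coefficients.

\subsection{A family of quintics}
Let $\varphi(T_1,T_2,T_3)$ define a smooth plane quintic $E$ over $k$, with $\varphi(0,0,1)\ne0$. Let $Q\subseteq\bb P^4$ be defined by $f_0=\varphi+T_4g$, where $g$ is a general quartic in $T_0,\dots,T_4$. Then $Q$ is smooth. Off $T_4=0$ this follows from Bertini's theorem. On $T_4=0$ it requires only that $g$ be non-zero at $o=(1:0:0:0:0)$.

The section $\Sigma=Q\cap\{T_4=0\}$ is the cone over $E$ with vertex $o$. Let $Z\subseteq E\times Q$ be its family of lines. Fix a point $e\in E$ and put
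\[z_0=[Z]-[E\times Z_e]-[e\times\Sigma]\in\CH^2(E\times Q).\]

\begin{lemma}\label{lem_z}
The $\bb Q_\ell$-cohomology class of $z_0$ lies in $H^1(E)\otimes H^3(Q)$, and $z_0\cdot z_0\ne0$.
\end{lemma}
\begin{proof}
We have subtracted the K\"unneth components of $[Z]$ of types $(0,4)$ and $(2,2)$, which proves the first claim.

Let $\widetilde Q$ be the blow-up of $Q$ at $o$, with exceptional divisor $D$ and hyperplane class $H$. The ruled surface $Z$ is the strict transform of $\Sigma$, and has class $H-5D$. So its normal bundle has degree $-4$ on the fibres of $Z\to E$. Since $H^3(\widetilde Q)=H^3(Q)$, the map $Z_*:H^1(E)\to H^3(Q)(1)$ multiplies the intersection form by $-4$. As $\dim H^1(E)=12$, we obtain $z_0\cdot z_0=\pm48$.
\end{proof}

Let $S=\Spec k[t_1,t_2,t_3]$, let $S'\subseteq S$ be the plane $t_3=0$, and let $\mc Q\subseteq\bb P^4_S$ be defined by $f_0+t_1f_1+t_2f_2+t_3f_3$. We choose the quintics $f_i$ so that:
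\begin{itemize}
\item[(a)] the Kodaira--Spencer map $k^3\to H^1(Q,T_Q)$ at the origin is injective;
\item[(b)] $f_1$ and $f_2$ span a Lefschetz pencil;
\item[(c)] the Hasse invariant of $f_1$, namely the coefficient of $(T_0\cdots T_4)^{p-1}$ in $f_1^{p-1}$, is non-zero.
\end{itemize}
Each condition is open and non-empty. For (a), the kernel of $H^0(Q,\roi(5))\to H^1(Q,T_Q)$ has dimension at most $24$ in a space of dimension $125$. For (b), see \cite[XVII]{SGA7}. For (c), consider $T_0\cdots T_4$.

We have $H^3(Q,\Omega^1_Q)=0$ by \cite[XI]{SGA7}, and $\omega_Q$ is trivial. Hence $H^0(Q,T_Q)=0$, and (a) gives $H^0(Q,T_{\mc Q}|_Q)=0$. By Serre duality,
\begin{equation}\label{eq_unobs}
H^3(Q,\Omega^1_{\mc Q}|_Q)=0.
\end{equation}

\subsection{Infinitesimal deformations}
Differential forms are absolute unless a base is indicated.

\begin{proposition}\label{prop_formal}
Let $(A,\m)$ be a Noetherian local $k$-algebra, and let $\iota:\Spec A\to S$ send the closed point to the origin. Suppose that $\m^c\,\Omega^1_{A/S}=0$ for some $c\ge0$. Put $V=\mc Q\times_S\Spec A$, and let $X\to V$ be a projective morphism which is an isomorphism off the closed fibre. Put $Y_s=X\times_AA/\m^s$, and suppose that $Y=Y_1$ is regular. Then, for some $N$, every element of $p^N\CH^2(Y)$ lifts to $\varprojlim_s\CH^2(Y_s)$.
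\end{proposition}
\begin{proof}
The scheme $V$ is smooth over $A$ of relative dimension three. So $H^3(V,-)$ is right exact on quasi-coherent sheaves and commutes with tensoring by $A$-modules. By (\ref{eq_unobs}) and Nakayama's lemma, $H^3(V,\iota^*\Omega^1_{\mc Q})=0$. Hence
\[M:=H^3(V,\Omega^1_V)=\Omega^1_{A/S}\otimes_AH^3(V,\roi_V)\]
is killed by $\m^c$.

\emph{Step 1.} Write $V_s=V\times_AA/\m^s$. Let $s\ge3c+2$ and $s-c\le u\le s$. We construct surjections, compatible as $u$ varies,
\begin{equation}\label{eq_surj}
\m^u/\m^{s+1}\otimes_AM\To K_{-1}(V_{s+1},V_u).
\end{equation}
Let $R$ be a local ring of $V_{s+1}$ and put $J=\m^uR$. Our bounds ensure that $\m^{\lfloor u/2\rfloor}J=0$. By \cite[Thm.~III.5.11.1]{We}, $K_2(R,J)$ is generated by the Dennis--Stein symbols $\langle a,b\rangle$ having an entry in $J$, and these satisfy
\begin{gather*}
\langle a,b\rangle=-\langle b,a\rangle,\qquad\langle a,b\rangle+\langle a,b'\rangle=\langle a,b+b'-abb'\rangle,\\
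\langle a,bb'\rangle=\langle ab,b'\rangle+\langle ab',b\rangle.
\end{gather*}
Since $J^2=0$, a symbol is additive in an entry which ranges over $J$. Every element of $J$ is a sum of products $bb'\in J$ in which both factors kill $J$. So the third relation gives $\langle J,J\rangle=0$. The second relation now shows that $\langle a,b\rangle$ is also additive in $b\in R$ when $a\in J$. The third is then the Leibniz rule. We obtain a natural surjection
\[J\otimes_R\Omega^1_R\To K_2(R,J),\qquad a\otimes db\mapsto\langle a,b\rangle.\]

Consider the Zariski descent spectral sequence for $K(V_{s+1},V_u)$ on the three-dimensional space $V_1$. The relative sheaves $\mc K_n$ vanish for $n\le0$. The relative sheaf $\mc K_1$ is a successive extension of copies of $\roi_{V_1}$, so it has no $H^2$. Therefore $K_{-1}(V_{s+1},V_u)$ is naturally a quotient of $H^3$ of the relative $\mc K_2$. It is thus a quotient of $H^3(V_1,\m^u/\m^{s+1}\otimes_A\Omega^1_V)$, which gives (\ref{eq_surj}).

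\emph{Step 2.} Since $\m^cM=0$, the map $\m^s/\m^{s+1}\otimes M\to\m^{s-c}/\m^{s+1}\otimes M$ is zero. By (\ref{eq_surj}), so is $K_{-1}(V_{s+1},V_s)\to K_{-1}(V_{s+1},V_{s-c})$. It follows that $K_{-1}(V,V_s)$ and $K_{-1}(V,V_{s+1})$ have the same image in $K_{-1}(V,V_{s-c})$. Thus $\{K_{-1}(V,V_s)\}_s$ satisfies the Mittag-Leffler condition. By (K1), the groups $O_s:=K_{-1}(X,Y_s)$ satisfy it too. Choose $s$ such that $O_s$ and $\varprojlim_tO_t$ have the same image in $O_1$.

Suppose that $\xi\in K_0(Y)$ lifts to $Y_s$. Then $\partial\xi\in O_1$ lifts to $\varprojlim_tO_t$, and hence to an element $\nu\in\pi_{-1}\operatorname{holim}_tK(X,Y_t)$. The image of $\nu$ in $K_{-1}(X)$ is that of $\partial\xi$, which is zero. So $\nu=\partial\widehat\xi$ for some $\widehat\xi\in\pi_0\operatorname{holim}_tK(Y_t)$. The difference $\xi-\widehat\xi|_Y$ is killed by $\partial$, so it comes from $K_0(X)$. Hence $\xi$ lifts to $\varprojlim_tK_0(Y_t)$.

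By (K3), it follows that all of $p^NK_0(Y)$ lifts to $\varprojlim_tK_0(Y_t)$, for some $N$. Any $z\in\CH^2(Y)$ equals $c_2(\xi)$ for some $\xi$ with $c_1(\xi)=0$. Applying $c_2$ to a lift of $p^N\xi$ gives a lift of $p^Nz$.
\end{proof}

\subsection{An obstruction to algebraic deformations}
Let $R^h$ be the Henselisation of $S$ at the origin, and let $\gamma\in H^3(Q,\bb Z_\ell(1))$. By proper base change, $\gamma$ extends uniquely to $\mc Q_{R^h}$. For a connected regular $R^h$-scheme $T$, with projection $\rho:\mc Q_T\to T$, define
\[a_\gamma:\CH^2(\mc Q_T)\To H^1(T,\bb Z_\ell)=\Hom_{\rm cont}(\pi_1(T),\bb Z_\ell),\qquad w\mapsto\rho_*(\operatorname{cl}(w)\cup\gamma).\]
This commutes with base change in $T$. As $T$ is normal, $a_\gamma(w)$ is determined by its value at the generic point. If $T$ is a smooth projective curve over a geometric point of $\Spec R^h$, then $a_\gamma(w)$ vanishes for all $\gamma$ exactly when the K\"unneth component of $w$ of type $(1,3)$ is zero.

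\begin{lemma}\label{lem_griffiths}
Let $\Spec\Omega\to S$ be a geometric point over the generic point of $S$ or of $S'$. Let $C$ be a smooth projective curve over $\Omega$, and let $\Gamma\in\CH^2(C\times\mc Q_\Omega)$. Then the K\"unneth component of $\Gamma$ of type $(1,3)$ vanishes.
\end{lemma}
\begin{proof}
Spread out $C$ and $\Gamma$ over a smooth connected $k$-variety $U$ which dominates $S$ or $S'$, and over which $\mc Q$ is smooth. The image of $\Gamma_*:H^1(C,\bb Q_\ell)(-1)\to H^3(\mc Q_\Omega,\bb Q_\ell)$ is stable under $\pi_1(U)$.

By (b) and \cite[Thm.~5.10]{De}, the monodromy group of $\mc Q$ over the smooth locus in $S$, or in $S'$, is open in the symplectic group of $H^3$. The image of $\pi_1(U)$ has finite index in this group, so it acts irreducibly. Thus $\Gamma_*$ is either zero or surjective.

Suppose that it is surjective, and descend everything to a finite field. At any point of $U$ with values in a finite field $\bb F_q$, the Frobenius eigenvalues on $H^3$ are then $q$ times algebraic integers. So the corresponding quintic has $1$ point modulo $p$. By the congruence formula \cite[XXII]{SGA7}, its Hasse invariant vanishes. This holds on a dense subset of $S$ or $S'$, which contradicts (c).
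\end{proof}

\begin{lemma}\label{lem_descent}
Let $K\subseteq L$ be fields over $R^h$, such that $\Spec K$ maps to the generic point of $S$ or of $S'$, and such that $K$ is separably closed in $L$. If $a_\gamma$ vanishes on $\CH^2(\mc Q_K)$, then it vanishes on $\CH^2(\mc Q_L)$.
\end{lemma}
\begin{proof}
Let $w\in\CH^2(\mc Q_L)$. Every connected component of the Hilbert scheme of $\mc Q_{\overline L}$ has a $\overline K$-point. So $w_{\overline L}$ is algebraically equivalent to a cycle $w'$ defined over $\overline K$. Each automorphism of $\overline K/K$ extends to $\overline L/L$, so $w_{\overline L}$ is also algebraically equivalent to each conjugate of $w'$. A positive multiple of the sum of these conjugates is defined over $K$. Since the target of $a_\gamma$ is torsion-free, we may therefore assume that $w_{\overline L}$ is algebraically trivial.

Over a finite extension $L'/L$, the class $w$ is then a sum of terms $\Gamma_x-\Gamma_y$. Here $\Gamma\in\CH^2(\mc Q_C)$ for a smooth, projective, geometrically connected curve $C$ over $L'$, and $x,y\in C(L')$. By Lemma \ref{lem_griffiths}, $a_\gamma(\Gamma)$ kills the geometric fundamental group of $C$. It therefore factors through the Galois group of $L'$, and has the same pullback along $x$ and $y$. So $a_\gamma(w)$ vanishes on an open subgroup of the Galois group of $L$, and hence is zero.
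\end{proof}

\subsection{A very general singularity}
Let $R=k[[t_1,t_2,t_3]]$, with maximal ideal $\n$, and consider power series $G\in\varphi(t_1,t_2,t_3)+\n^6$. The blow-up of the closed point of $\Spec R/G$ has exceptional divisor $E$, so it is regular. Hence $R/G$ is an isolated hypersurface singularity of dimension two, and is a normal domain.

\begin{proposition}\label{prop_G}
There is such a $G$ for which $R^h\to R/G$ is injective and $K=\Frac R^h$ is separably closed in $\Frac(R/G)$.
\end{proposition}
\begin{proof}
The set $\varphi+\n^6$ is a complete metric space, and $R^h$ is countable. We apply Baire's theorem.

For non-zero $a\in R^h$, the series $G$ which divide $a$ are associates of finitely many primes of $R$, so they form a nowhere dense set. It remains to fix a finite separable extension $K'\neq K$ of $K$, and to exclude it for $G$ in a dense open set.

The normalisation $R'$ of $R^h$ in $K'$ is the Henselisation of a normal affine $k$-variety $T$ at a point $x$. We may take $T$ with a quasi-finite, generically \'etale map $\pi:T\to S$ such that $\pi^{-1}(0)=\{x\}$. By excellence, $\widehat{R'}=R'\otimes_{R^h}R$ is a normal domain of dimension three. It is finite over $R$, of generic degree $[K':K]$. A $K$-embedding of $K'$ into $\Frac(R/G)$ sends $R'$ into $R/G$, and so gives an $R$-algebra map $\sigma:\widehat{R'}\to R/G$. We will show that no such $\sigma$ exists for $G$ in a dense open set.

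Let $W\subseteq T$ be the locus where $\pi$ is not \'etale, and let $W_i$ be its two-dimensional components. The variety $T$ is smooth at the generic point of $W_i$, so the map $\pi^*\Omega^1_S\to\Omega^1_T$ is not injective on the fibre there. We may therefore choose sections $\theta_i$ of $\pi^*\Omega^1_S$, and a closed set $W'\ni x$ of dimension at most one, with two properties. First, $W\subseteq W'\cup\bigcup_iW_i$. Second, at each point of $W_i\setminus W'$ the value of $\theta_i$ is non-zero and maps to zero in the fibre of $\Omega^1_T$.

Call $G$ \emph{good} if the closed subsets of $\Spec\widehat{R'}$ given by
\[W'\cap V(G)\qquad\text{and}\qquad W_i\cap V(G,\ \theta_i\wedge dG)\]
contain no point other than the closed point. This condition is open, by Nakayama's lemma.

To see that it is dense, start from a polynomial $G$ and any $N\ge6$, and add a general polynomial in $\n^N$ of degree at most $N+1$. These polynomials realise every $1$-jet at every non-zero point of $S$. So $G=0$ is one condition at a point of $W'\setminus\{x\}$, while $G=\theta_i\wedge dG=0$ is three conditions at a point of $W_i\setminus W'$. For the general member the first locus is therefore finite, and the second lies in $W'$. So the general member is good.

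Now let $G$ be good and suppose that $\sigma$ exists. Let $U$ be the punctured spectrum of $R/G$, and $U'$ that of $\widehat{R'}/G$. Then $\sigma$ gives a section of the finite map $U'\to U$. We claim that its image avoids $W$. Otherwise some point of the image lies over $W_i\setminus W'$ for some $i$. At that point $\theta_i$ maps to zero in the fibre of $\Omega^1_{R/G}=(R/G)^3/dG$. Thus $\theta_i\wedge dG$ vanishes there, contrary to goodness.

So the section passes through the \'etale locus, and its image is open and closed in $U'$. But $U'$ is connected by Grothendieck's connectedness theorem \cite[XIII, Thm.~2.1]{SGA2}, since $\widehat{R'}$ is a complete local domain of dimension three. Hence the section is all of $U'$. Then $\widehat{R'}$ is \'etale of degree one over the local ring $R_{(G)}$, which contradicts $K'\ne K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm_counter}}\label{ss_end}
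(i): Choose $G$ as in Proposition \ref{prop_G}. Let $B$ be the blow-up of the closed point of $\Spec R/G$, and put $X=\mc Q_B$. Then $X$ is regular, and its closed fibre over $R/G$ is $Y=E\times Q$.

Since $\varphi(0,0,1)\ne0$, the ring $R/G$ is finite over $k[[t_1,t_2]]$, and $(t_1,t_2)\roi_B=\n\roi_B$. So $X$ is projective over $k[[t_1,t_2]]$, with the same thickenings $Y_s$ and with $\delta(X)=3$.

As $t_1,t_2,t_3$ is a $p$-basis of $R$, we have $\Omega^1_{(R/G)/S}=0$. By Proposition \ref{prop_formal}, some $z=p^Nz_0$ lifts to $\varprojlim_s\CH^2(Y_s)$. By Lemma \ref{lem_z}, $z\cdot z\ne0$.

Let $K=\Frac R^h$. Every cycle on $\mc Q_K$ extends to $\mc Q_{R^h}$, and $\Spec R^h$ is simply connected. So $a_\gamma$ vanishes on $\CH^2(\mc Q_K)$ for every $\gamma$. By Lemma \ref{lem_descent} it vanishes over the function field of $B$, and hence on $\CH^2(X)$. Restricting to $E\subseteq B$ shows that $w|_Y$ has no K\"unneth component of type $(1,3)$, for any $w\in\CH^2(X)$. By Lemma \ref{lem_z}, $z\cdot w|_Y=0$.

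\medskip
(ii): Let $k_1$ be an algebraic closure of the rational function field $k(u)$, and put $F=k_1(E)$. Let $v=(T_1+uT_2)/T_3\in F$ and $F_0=k(v)$. The map $v:E_{k_1}\to\bb P^1_{k_1}$ has degree five. Also $dv\ne0$, since $d(T_1/T_3)$ and $d(T_2/T_3)$ are defined over $k$ and are not both zero.

We claim that $F_0$ is algebraically closed in $F$. A non-trivial finite extension of $F_0$ inside $F$ is the function field of a smooth projective $k$-curve $D$, through which $v$ factors. Since five is prime, $E_{k_1}\to D_{k_1}$ is an isomorphism. It is defined over $k$, because the scheme of isomorphisms between two curves of genus six is finite. Then $v\in k(E)$, which is false.

It follows that $K=F_0((t))$ is algebraically closed in $L=F((t))$. Indeed, a finite subextension has ramification index one and residue degree one.

Map $\Spec F_0[[t]]$ to $S$ by $(t_1,t_2,t_3)=(t,tv,0)$. This map factors through $\Spec R^h$, and sends the generic point to that of $S'$. Put $X=\mc Q_{F[[t]]}$. It is the smooth quintic $f_0+t(f_1+vf_2)=0$, with closed fibre $Y=Q_F$. As $t,v$ is a $p$-basis of $F[[t]]$, the module $\Omega^1_{F[[t]]/S}$ is killed by $t$. Pull back $z_0$ along $\Spec F\to E$. By Proposition \ref{prop_formal}, a $p$-power multiple $z\in\CH^2(Y)$ of this cycle lifts to $\varprojlim_s\CH^2(Y_s)$. By Lemma \ref{lem_z}, $a_\gamma(z)\neq0$ for some $\gamma$.

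Every cycle on $\mc Q_K$ extends to some $w\in\CH^2(\mc Q_{F_0[[t]]})$, and $a_\gamma(w)$ is determined by its value at $t=0$. The cycle $w|_{t=0}$ on $Q_{F_0}$ extends to $Q\times\bb P^1_k$, and $\bb P^1_k$ is simply connected. So $a_\gamma$ vanishes on $\CH^2(\mc Q_K)$. By Lemma \ref{lem_descent} it vanishes on $\CH^2(X)$, and hence on the image of $\CH^2(X)$ in $\CH^2(Y)$. Since $a_\gamma$ depends only on the $\ell$-adic cycle class and has torsion-free target, this completes the proof.\qed

\begin{remark}
Let $0\le b\le a$, and let $h$ be the hyperplane class of $\bb P^a$. Replace $X$ by $X\times\bb P^a$ and $z$ by $z\times h^b$. The new cycle still lifts formally. By the projective bundle formula, no non-zero multiple of it lifts modulo numerical equivalence in case (i), or modulo $\ell$-adic homological equivalence over $F$ in case (ii). This gives examples for every pair $(n,\delta)=(2+b,3+a)$, that is, whenever $2\le n<\delta$.
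\end{remark}

\end{document}
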